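\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sS}{\mathbb{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Nonexistence of Critical Sections and of the Landau Gauge in Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The allowed variations of the Lagrange--Poincar\'e principle in Field Theory sweep out gauge orbits, and for the simplest Lagrangian the field equation is the Landau (or Coulomb) condition $d^*a=0$. We prove that an orbit may contain no solution. For a compact connected group $G$, every smooth compactly supported connection on $\R^n$ is smoothly gauge equivalent to a square integrable one in Landau gauge if and only if $n\le 3$ or $G$ is abelian. The obstruction is global: on a ball, every smooth connection has a smooth Landau gauge, however large its curvature. We also construct strongly convex invariant Lagrangians over $\sS^n$, $n\geq 4$, for which no reduced solution can be reconstructed. As an application, a dilute instanton--anti-instanton pair on $\R^4$ is shown to have no smooth Landau gauge decaying faster than $1/|x|$.
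\end{abstract}

\section{Introduction}

When a Lagrangian is invariant under a Lie group, its variational problem descends to the quotient. In Mechanics this is Lagrange--Poincar\'e reduction, and Cendra, Marsden and Ratiu \cite{CMR} found the category in which it can be repeated. In covariant Field Theory the reduced equations were obtained in \cite{CRS}, \cite{CR} and \cite{EGHR}, and Berbel and Castrill\'on L\'opez \cite{BC} carried out reduction by stages. The reduced problem differs from an ordinary one in two ways. The action is varied only along certain allowed variations, and a reduced solution can be reconstructed only if a certain connection is flat. The allowed variations divide the reduced sections into leaves, labelled by gauge orbits of connections. Reduction theorems carry critical sections from one stage to the next, but they do not tell whether a given leaf contains one.

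The simplest instance of this problem is an old question of gauge theory. Let $G$ be compact and take the reduced Lagrangian $\frac12|a|^2$ on $\g$-valued $1$-forms. The leaves are the gauge orbits, and the field equation is $d^*a=0$. We are therefore asking whether every connection can be put in {\bf Landau gauge}, which analysts call Coulomb gauge. Uhlenbeck \cite{Uh} proved that this is possible on a ball when the curvature is small. For large fields, Gribov \cite{Gr} found that the solution is not unique, and Singer \cite{Si} that no continuous choice of representatives exists. Minimizing the $L^2$ norm along the orbit always gives a weak solution, with a possibly discontinuous gauge transformation (Semenov-Tyan-Shanskii and Franke \cite{SF}, Dell'Antonio and Zwanziger \cite{DZ}). The minimizer is smooth in dimension at most three, by results of Schoen and Uhlenbeck \cite{SU} and Krantz \cite{Kr}. In dimension four, following work of Petrache and Rivi\`ere \cite{PR}, Wang \cite{Wa} showed for $SU(2)$ that it has finitely many singular points.

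Singularities are unavoidable on a nontrivial bundle. For a compactly supported connection on the trivial bundle there is no such reason, and a singular minimizer does not prevent some other critical point of the orbit from being smooth. The closest negative result that we know of is that of Jackiw, Muzinich and Rebbi \cite{JMR} (see also \cite{CM}): imposing the three-dimensional Coulomb condition on each time slice makes a field of nonzero instanton number discontinuous in time.

Our main result settles the question on Euclidean space. \emph{Every smooth compactly supported $G$-connection on $\R^n$ has a smooth square integrable representative in Landau gauge if and only if $n\le3$ or $G$ is abelian} (Theorem \ref{dichotomy}). The new half is nonexistence. It excludes all smooth critical points, stable or not. It holds for an open set of connections and for a large class of Lagrange--Poincar\'e equations (Theorem \ref{main}), and it is generic among smooth $L^2$ connections (Corollary \ref{generic}).

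The proof compares two estimates. A dilation identity bounds the energy of every solution by the \emph{radial part} of the curvature only. On the other hand, an instanton drawn out into a thin radial needle has almost no radial curvature, while its topology forces a definite amount of energy on every smooth solution. The tools come from the theory of harmonic maps: the dilation identity \cite{GRSB}, Schoen's small energy estimate \cite{Sc}, and cheap dipoles \cite{HL}. Chen and Ding \cite{CD} used a similar conflict between small energy and topology to prove blow-up of the harmonic map heat flow.

Section 2 fixes notation, and section 3 describes the leaves of the Lagrange--Poincar\'e principle. Section 4 derives the upper bound from a drift law for the energy--momentum tensor. Section 5 gives the lower bound and the nonexistence theorem. In section 6 we complete the dichotomy and prove that on a ball a smooth Landau gauge always exists, with no smallness assumption. Section 7 turns to reconstruction, and produces elliptic invariant Lagrangians over $\sS^n$ without any smooth critical section. That section also states what remains open. We end in section 8 with a physical example, the instanton--anti-instanton pair.

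\section{Preliminaries}\label{preliminaries}

\subsection{Connections and gauge orbits.} Throughout, $G$ is a compact connected Lie group, and its Lie algebra $\g$ carries an $\Ad$-invariant inner product. Maps and forms are smooth unless otherwise stated. We write $B_r(y)$ for open balls of $\R^n$, and $B_r=B_r(0)$.

A \textit{connection} on an open set $X\subset\R^n$ is a $\g$-valued $1$-form $A=\sum A_idx^i$. Its curvature $F=F_A$ and its transform by $g:X\to G$ are
$$F_{ij}=\partial_iA_j-\partial_jA_i+[A_i,A_j],\qquad A^g=\Ad_{g^{-1}}A+g^{-1}dg .$$
The curvature of $A^g$ is $\Ad_{g^{-1}}F$. The \textit{radial part} of $F$ about $y$ is the $1$-form $i_{x-y}F=\sum_{i,j}(x_j-y_j)F_{ji}\,dx^i$. Its norm is gauge invariant.

A \textit{Landau representative} of $A$ is a form $a=A^g$, with $g$ smooth, such that $\dv a=\sum\partial_ia_i=0$, that is, $d^*a=0$. For $n\geq3$ we measure the size at infinity of a form $w$ by
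$$\Theta_\infty(w)=\liminf_{r\to\infty}\ r^{2-n}\int_{B_r}|w|^2 .$$
It vanishes if $|w|=o(1/|x|)$ and, by H\"older's inequality, if $w\in L^p(\R^n)$ for some $2\le p\le n$. It is at most a dimensional constant times $\limsup_{x\to\infty}|x|^2|w|^2$.

\subsection{Minimal coupling.} Let $Q$ be a closed connected Riemannian manifold on which $G$ acts on the left by isometries. By the equivariant isometric embedding theorem \cite{MS}, we may assume that $Q$ is an invariant submanifold of a Euclidean space on which $G$ acts orthogonally. For $u:X\to Q$ set
$$D_i=\partial_i+A_i,\qquad w=D_Au,\qquad w_i=D_iu\in T_uQ .$$
The operators $D_i$ are compatible with the inner product, and
\begin{equation}\label{structure}
D_iw_j-D_jw_i=F_{ij}u,\qquad D_A(gu)=g\,D_{A^g}u .
\end{equation}
The letter $C$ denotes constants depending only on $n$, $G$ and $Q$, unless we say otherwise.

\subsection{Regularity of minimizers.}\label{minimizers} Two known results are needed, and only for the existence half of Theorem \ref{dichotomy}.
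\begin{enumerate}[(R1)]
\item \cite[Theorems II and IV]{SU} Let $u\in W^{1,2}_{\mathrm{loc}}(X,Q)$ locally minimize the Dirichlet energy plus lower order terms which are affine in $du$, with smooth coefficients depending on $(x,u)$. If $n=2$, then $u$ is smooth. If $n=3$, then $u$ is smooth provided that every energy minimizing map $\R^3\to Q$ which is homogeneous of degree zero is constant.
\item \cite[Theorem 1.1]{Kr} Stable stationary harmonic maps into a compact Lie group with a bi-invariant metric are smooth off a set of codimension at least four. In particular, the proviso in (R1) holds for these targets.
\end{enumerate}

\section{Lagrange--Poincar\'e field equations}\label{equations}

\begin{definition}
A map $u:X\to Q$ is a \textbf{critical section for $A$} if it is a smooth critical point of $\frac12\int|D_Au|^2$ under compactly supported variations of $u$.
\end{definition}

Equivalently, $\sum D_iw_i$ is normal to $Q$. Its normal part can be computed in a gauge in which $A$ vanishes at the given point. Hence the equation reads
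\begin{equation}\label{EL}
\sum_iD_iw_i=\sum_i\mathrm{II}_u(w_i,w_i),
\end{equation}
where $\mathrm{II}$ is the second fundamental form of $Q$.

We now relate this definition to the variational principle of \cite{EGHR} and \cite{BC}. Suppose for the moment that $G$ acts freely, and let $X=\R^n$. Let $\mathcal{A}$ be the mechanical connection of $Q\to Q/G$, whose horizontal spaces are orthogonal to the orbits, and let $\tilde B$ be its curvature. The Lagrangian $\frac12|du|^2$ reduces to
$$l(j^1\sigma\oplus\bar\rho)=\tfrac12|d\sigma|^2+\tfrac12|\bar\rho|^2 .$$
Here $\sigma:X\to Q/G$, the $1$-form $\bar\rho$ takes values in $\sigma^*\Ad Q$, and $|[q,\xi]_G|=|\xi q|$. Every such pair is an allowed section. The Lagrange--Poincar\'e equations express that the action is stationary under the allowed variations
\begin{equation}\label{allowed}
\delta\bar\rho=\nabla^{\mathcal{A}}\bar\eta-[\bar\eta,\bar\rho]+\tilde B(\delta\sigma,T\sigma),
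\end{equation}
where $\delta\sigma$ and $\bar\eta\in\Gamma(\sigma^*\Ad Q)$ are arbitrary with compact support.

Since $X$ is contractible, $\sigma$ lifts to a map $u:X\to Q$, and there is a unique connection $A$ such that
\begin{equation}\label{leaf}
\sigma=[u]_G,\qquad \bar\rho=[u,\,u^*\mathcal{A}+A]_G .
\end{equation}
The lift $g^{-1}u$ gives $A^g$. Thus each allowed section determines a gauge orbit. We call \textit{leaf of $A$} the set of sections \eqref{leaf} obtained by letting $u$ vary. The leaf of the flat connections consists of the sections that can be reconstructed.

\begin{proposition}\label{leaves}
The section \eqref{leaf} satisfies the Lagrange--Poincar\'e equations of $l$ if and only if $u$ is a critical section for $A$.
\end{proposition}
\begin{proof}
The horizontal part of $D_Au$ is the lift of $d\sigma$, and its vertical part is $(u^*\mathcal{A}+A)u$. So $l=\frac12|D_Au|^2$. Variations $\delta u$ correspond bijectively to pairs $(\delta\sigma,\bar\eta)$, with $\bar\eta=[u,\mathcal{A}(\delta u)]_G$. By the structure equation of $\mathcal{A}$, the covariant variation of $\bar\rho_0=[u,u^*\mathcal{A}]_G$ is given by \eqref{allowed} with $\bar\rho_0$ in place of $\bar\rho$. The covariant variation of $[u,A]_G$ is $-[\bar\eta,[u,A]_G]$. Their sum is \eqref{allowed}, so varying $u$ produces exactly the allowed variations.
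\end{proof}

\begin{remark}\label{landaucase}
\em Take $Q=G$ with the bi-invariant metric. Then $D_Au=uA^u$, the leaf of $A$ is its gauge orbit, and the allowed variations of $a=A^u$ are $d\eta+[a,\eta]$. Since $\langle a,[a,\eta]\rangle=0$, the map $u$ is a critical section if and only if $A^u$ is a Landau representative of $A$. Moreover $|w|=|a|$. \em
\end{remark}

From now on the action of $G$ on $Q$ need not be free.

\section{The drift law for energy and momentum}\label{driftsection}

The energy--momentum tensor of a critical section drifts by the Lorentz force of $F$. We state this classical identity (compare \cite[\S2]{Wa}) in the generality needed in \S\ref{rec}.

\begin{proposition}\label{drift}
Let $u$ be a smooth critical point of $\int f(x,\frac12|D_Au|^2)\,dx$, and let $m$ be the derivative of $f$ in its last argument, evaluated along $u$. Then $T_{ij}=m\langle w_i,w_j\rangle-f\delta_{ij}$ satisfies
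\begin{equation}\label{driftlaw}
\sum_i\partial_iT_{ij}=m\sum_i\langle w_i,F_{ij}u\rangle-\frac{\partial f}{\partial x_j}.
\end{equation}
\end{proposition}
\begin{proof}
The left hand side equals
$$\sum_i\langle D_i(mw_i),w_j\rangle+m\sum_i\langle w_i,D_iw_j-D_jw_i\rangle-\frac{\partial f}{\partial x_j}.$$
The first sum vanishes, because $\sum D_i(mw_i)$ is normal to $Q$ and $w_j$ is tangent. For the second, use \eqref{structure}.
\end{proof}

Let $u$ be a critical section for $A$, so that $m=1$, and put
$$\Theta(y,s)=s^{2-n}\int_{B_s(y)}|w|^2 .$$
Apply the divergence theorem to $\sum_jT_{ij}(x_j-y_j)$ on $B_s(y)$. Since $\operatorname{tr}T=(1-\frac n2)|w|^2$, we obtain
\begin{equation}\label{mono}
\partial_s\Theta(y,s)=2s^{2-n}\int_{\partial B_s(y)}|w(\partial_r)|^2+2s^{1-n}\int_{B_s(y)}\langle w,(i_{x-y}F)u\rangle .
\end{equation}
By the Cauchy--Schwarz inequality, $\partial_s\Theta\ge-Cs^{-n/2}\Theta^{1/2}\|i_{x-y}F\|_{L^2(B_s(y))}$. Divide by $(\Theta+\eta)^{1/2}$, integrate, and let $\eta\downarrow0$. For $r<r'$ this gives
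\begin{equation}\label{mono2}
\Theta(y,r)^{1/2}\le\Theta(y,r')^{1/2}+C\int_r^{r'}s^{-n/2}\|i_{x-y}F\|_{L^2(B_s(y))}\,ds .
\end{equation}

\begin{corollary}\label{upper}
If $n\ge3$, every critical section for $A$ on $\R^n$ satisfies, for all $r>0$,
$$\|w\|_{L^2(B_r)}\le r^{(n-2)/2}\,\Theta_\infty(w)^{1/2}+C\|i_xF\|_{L^2(\R^n)} .$$
\end{corollary}
\begin{proof}
Take $y=0$ in \eqref{mono2}, let $r'\to\infty$ along a sequence realizing $\Theta_\infty$, and multiply by $r^{(n-2)/2}$.
\end{proof}

Next we need a gauge invariant version of Schoen's estimate \cite{Sc}. The proof follows his rescaling argument. It relies on smoothness, but not on any minimizing property.

\begin{proposition}\label{eps}
There are constants $\varepsilon_0>0$ and $C$ with the following property. Let $u$ be a critical section for $A$ on $B_r(y)$ and let $0<\varepsilon\le\varepsilon_0$. If $\Theta(y,r)\le\varepsilon^2$ and $r^2|F|\le\varepsilon$ on $B_r(y)$, then $r|w(y)|\le C\varepsilon$.
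\end{proposition}
\begin{proof}
By translating and scaling, assume $y=0$ and $r=2$. From \eqref{mono2},
\begin{equation}\label{morrey}
\Theta(z,s)\le C\varepsilon^2\qquad\text{for }|z|<1,\ s\le1 .
\end{equation}
Let $M$ be the maximum of $(1-|z|)|w(z)|$ on $\bar B_1$. We may suppose $M>0$. Let $z$ be a point where it is attained, and set
$$s=\min\Big\{\frac{1-|z|}{2},\frac1{|w(z)|}\Big\},\qquad \mu=s|w(z)|=\min\{M/2,1\}.$$
On $B_s(z)$ we have $|w|\le2|w(z)|$. Rescale this ball to $B_1$, keeping the names of the fields. Then
$$|w(0)|=\mu,\qquad |w|\le2\mu,\qquad |F|\le\varepsilon,\qquad \|w\|_{L^2(B_1)}\le C\varepsilon,$$
the last by \eqref{morrey}.

We claim that $\mu\le C\varepsilon$, and for this we may assume $\mu>\varepsilon$. Pass to the radial gauge, in which $A_i(x)=\sum_j\int_0^1tx_jF_{ji}(tx)\,dt$ and so $|A|\le C\varepsilon$. Equations \eqref{structure} and \eqref{EL} give
$$|\dv w|+|dw|\le C(\mu^2+\varepsilon\mu+\varepsilon)\le C\mu .$$
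The interior $L^p$ estimate for $d\oplus d^*$, with $p=2n$, and the Sobolev embedding yield $\|w\|_{C^{1/2}(B_{1/2})}\le C\mu$. Hence $|w|\ge\mu/2$ on a ball of fixed radius, and $\mu\le C\|w\|_{L^2(B_1)}\le C\varepsilon$. This proves the claim.

If $\varepsilon_0$ is small, then $\mu<1$, so $M=2\mu\le C\varepsilon$. In the original variables, $|w(0)|\le M$.
\end{proof}

\section{Leaves without critical sections}\label{nonexistence}

In this section $n\ge4$, and we assume the following condition.
\begin{enumerate}
\item[(T)] For some $k$ with $3\le k\le n-1$, the orbit map $g\mapsto gq$ induces a nonzero homomorphism $\pi_k(G)\to\pi_k(Q)$.
\end{enumerate}
A non-abelian compact connected group has $\pi_3(G)\neq0$, so (T) then holds for $Q=G$.

Fix a smooth $\gamma:\R^k\to G$, equal to $1$ for $|v|\ge1$, such that $v\mapsto\gamma(v)^{-1}q$ is not null-homotopic as a map from $\sS^k=\R^k\cup\{\infty\}$ to $Q$. As $Q$ is connected, this property does not depend on $q$. Fix also $\lambda\in C^\infty_c((-2,2))$ with $\lambda=1$ on $[-1,1]$.

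Write the points of $\R^n$ as $(t,y,z)\in\R\times\R^{n-k}\times\R^{k-1}$. For $0<\delta\le1/4$ we define the \textit{needle connection}
\begin{equation}\label{needle}
A_\delta=\lambda(t)\,h^{-1}dh,\qquad h(y,z)=\gamma\Big(\frac{|y|-2}{\delta},\frac z\delta\Big).
\end{equation}
The map $h$ equals $1$ wherever $\varrho=((|y|-2)^2+|z|^2)^{1/2}\ge\delta$. So $A_\delta$ is smooth, with compact support in the cube $I=(-4,4)^n$. It has no $dt$ component, whence $i_{\partial_t}F_{A_\delta}=\lambda'(t)h^{-1}dh$. The form $h^{-1}dh$ has size $O(1/\delta)$ and is supported in a subset of $\R^{n-1}$ of volume $O(\delta^k)$. Therefore
\begin{equation}\label{cheap}
\|A_\delta\|^2_{L^2}+\|i_{\partial_t}F_{A_\delta}\|^2_{L^2}=O(\delta^{k-2}),
\end{equation}
which tends to $0$ with $\delta$ because $k\ge3$.

Let $e_1$ be a unit vector of $\R^{n-k}$, and consider the $(k+1)$-dimensional solid cylinder
$$Z=\{(t,(2+v_1)e_1,v')\ :\ -3\le t\le0,\ v=(v_1,v')\in\R^k,\ |v|\le1\}.$$
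Its boundary $\partial Z\cong\sS^k$ consists of a top $t=0$, a bottom $t=-3$ and a side $|v|=1$. Let $U\subset I$ be the open $\frac12$-neighborhood of $\partial Z$ in $\R^n$.

The function $\varrho$ is $1$-Lipschitz and equals $1$ on the side. Hence the points of $U$ with $\varrho\le\delta$ satisfy $|t|<\frac12$, where $\lambda=1$, or $t<-\frac52$, where $\lambda=0$. We can thus define a smooth map $\hat h:U\to G$ by $\hat h=h$ for $t>-1$ and $\hat h=1$ for $t<-\frac12$, and
\begin{equation}\label{pure}
A_\delta=\hat h^{-1}d\hat h\quad\text{on }U .
\end{equation}
In particular, $A_\delta$ is flat on $U$. On the top of $\partial Z$ we have $\hat h=\gamma(v/\delta)$, and on the rest $\hat h=1$. Consequently, for every $q\in Q$,
\begin{equation}\label{essential}
\hat h^{-1}q:\partial Z\to Q\quad\text{is not null-homotopic.}
\end{equation}

\begin{proposition}\label{lower}
For each $K\ge1$ there is $\varepsilon>0$, independent of $\delta$, with the following property. Let $\ell>0$ and let $\Phi:\bar I\to\R^n$ be a smooth embedding with
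$$K^{-1}\ell\,|p-p'|\le|\Phi(p)-\Phi(p')|\le K\ell\,|p-p'| .$$
Let $A$ be a connection on $\Phi(I)$ such that $\ell|A-\Phi_*A_\delta|+\ell^2|F_A|\le\varepsilon$ on $\Phi(U)$. Then every critical section for $A$ on $\Phi(I)$ satisfies
$$\int_{\Phi(I)}|w|^2>\varepsilon^2\ell^{\,n-2}.$$
\end{proposition}
\begin{proof}
By scaling, assume $\ell=1$. Constants in this proof may depend on $K$. Suppose that the integral is at most $\varepsilon^2$. For $p\in\partial Z$, the open set $\Phi(B_{1/2}(p))\subset\Phi(U)$ contains the ball of radius $1/(2K)$ about $\Phi(p)$. If $\varepsilon$ is small, Proposition \ref{eps} applies on that ball, and so $|w|\le C\varepsilon$ on $\Phi(\partial Z)$.

Consider $\hat u=\hat h\cdot(u\circ\Phi):U\to Q$. By \eqref{structure} and \eqref{pure},
$$d\hat u=\hat h\,D_{A_\delta}(u\circ\Phi)=\hat h\,\Phi^*\big(w+(\Phi_*A_\delta-A)u\big).$$
Hence $|d\hat u|\le C\varepsilon$ on $\partial Z$, and $\hat u(\partial Z)$ has diameter at most $C\varepsilon$. For small $\varepsilon$ this is less than the injectivity radius of $Q$, so $\hat u|_{\partial Z}$ is homotopic to a constant $q$. Then $u\circ\Phi|_{\partial Z}=\hat h^{-1}\hat u$ is homotopic to $\hat h^{-1}q$. But $u\circ\Phi$ is continuous on all of $Z$, which contradicts \eqref{essential}.
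\end{proof}

We now place many needles along rays through the origin. Set $R=3\sqrt n$.

\begin{proposition}\label{array}
For every $M>0$ there is a connection $A_0$ with compact support in $B_R$, and with arbitrarily small $L^2$ norm, such that
\begin{enumerate}[(i)]
\item $\|i_xF_{A_0}\|_{L^2}\le\frac12$;
\item if $A$ is close enough to $A_0$ in $C^1(\bar B_R)$, every critical section for $A$ on $B_R$ satisfies $\int_{B_R}|w|^2>M$.
\end{enumerate}
\end{proposition}
\begin{proof}
The map $\Psi(t,y,z)=e^t(1,y,z)$ is a diffeomorphism from $\R^n$ onto a half space, and it sends $\partial_t$ to the radial field $x$. Its restriction to $[0,1]^n$ is $K$-bi-Lipschitz for some $K=K(n)$, with image in $B_R$. Let $\varepsilon$ be given by Proposition \ref{lower} for this $K$, and choose an integer $N$ with $8^{2-n}\varepsilon^2N^2>M$.

Divide $[0,1]^n$ into $N^n$ cubes $c+\ell\bar I$, where $\ell=1/(8N)$. Put $\Phi_c(p)=\Psi(c+\ell p)$ and
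$$A_0=\sum_c(\Phi_c)_*A_\delta .$$
The sets $\Phi_c(I)$ are disjoint, and $A_0$ is flat on each $\Phi_c(U)$. For every $\delta$, Proposition \ref{lower} therefore applies in each of these sets to all $A$ close enough to $A_0$. The total energy exceeds $N^n\varepsilon^2\ell^{\,n-2}=8^{2-n}\varepsilon^2N^2$, which gives (ii).

Since $(\Phi_c)_*\partial_t=\ell x$, we have
$$i_xF_{A_0}=\ell^{-1}\sum_c(\Phi_c)_*(i_{\partial_t}F_{A_\delta}).$$
The integer $N$ was chosen independently of $\delta$. By \eqref{cheap}, both $A_0$ and $i_xF_{A_0}$ tend to $0$ in $L^2$ as $\delta\to0$, and it only remains to fix $\delta$ small.
\end{proof}

\begin{theorem}\label{main}
Let $n\ge4$, assume {\rm(T)}, and let $\Lambda\ge0$. There are a smooth compactly supported connection $A_0$ on $\R^n$ and $\eta>0$ such that no connection $A$ with
\begin{equation}\label{nbhd}
\sup_x\,(1+|x|)^n\big(|A-A_0|+|\nabla(A-A_0)|\big)<\eta
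\end{equation}
has a critical section on $\R^n$ with $\Theta_\infty(w)\le\Lambda$. In particular, if $G$ acts freely, the leaf of $A$ contains no solution of the Lagrange--Poincar\'e equations with finite action.
\end{theorem}
\begin{proof}
Let $C$ be the constant of Corollary \ref{upper}, and take $A_0$ from Proposition \ref{array} with $M=(R^{(n-2)/2}\Lambda^{1/2}+C)^2$. The function $(1+|x|)^{1-n}$ is square integrable. So, for small $\eta$, condition \eqref{nbhd} implies that $\|i_xF_A\|_{L^2}\le1$ and that Proposition \ref{array}(ii) applies. A critical section with $\Theta_\infty(w)\le\Lambda$ would have $\int_{B_R}|w|^2\le M$ by Corollary \ref{upper}, a contradiction.
\end{proof}

By Remark \ref{landaucase}, the case $Q=G$ reads as follows.

\begin{corollary}\label{nolandau}
Let $G$ be non-abelian, $n\ge4$ and $\Lambda\ge0$. There is a smooth compactly supported connection on $\R^n$ which has no Landau representative in $L^p$, $2\le p\le n$, and none with $\limsup_{x\to\infty}|x||a|\le\Lambda$. The same holds for all connections in a neighborhood \eqref{nbhd} of it.
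\end{corollary}

\begin{remark}
\em Nothing is gained by allowing gauge transformations of class $W^{1,n}_{\mathrm{loc}}$, which for $n=4$ include the usual class $W^{2,2}_{\mathrm{loc}}$. In a faithful matrix representation, the condition $\dv a=0$ for $a=A^g$ gives
\begin{equation}\label{geq}
\Delta g-\sum_i(\partial_ig)\,a_i=-\dv(Ag).
\end{equation}
If $a\in L^n_{\mathrm{loc}}$, the operator on the left is invertible from $W^{2,p}\cap W^{1,p}_0$ to $L^p$ on small balls, for each $1<p<n$. The standard bootstrap then shows that $g$ is smooth. \em
\end{remark}

\begin{remark}
\em For non-abelian $G$, condition (T) holds for $Q=G$ with any left invariant metric, that is, for the Euler--Poincar\'e equations with any inertia tensor. It holds for $SO(3)$ acting on the configuration space $SO(3)\times(\sS^1)^3$ of a rigid body with rotors. It also holds for the quotient of $G$ by a maximal torus, which has the same $\pi_3$ as $G$. In this last case Theorem \ref{main} rules out the maximal abelian gauge. \em
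\end{remark}

If compact support is dropped, nonexistence becomes typical, whatever growth is permitted. Let $\mathcal{C}$ be the Fr\'echet space of smooth square integrable connections on $\R^n$, with the $L^2$ norm and the seminorms of $C^j(\bar B_j)$, $j\geq1$.

\begin{corollary}\label{generic}
Let $n\ge4$, assume {\rm(T)}, and let $\omega$ be any positive function on $(0,\infty)$. The connections having a critical section with $\int_{B_r}|w|^2=O(\omega(r))$ as $r\to\infty$ form a meagre subset of $\mathcal{C}$. In particular, for non-abelian $G$, a generic smooth $L^2$ connection has no Landau representative of polynomial growth.
\end{corollary}
\begin{proof}
Let $\mathcal{C}_j$ be the set of connections having a critical section with $\int_{B_r}|w|^2\le j\omega(r)$ for all $r\ge j$. It suffices to show that $\mathcal{C}_j$ is nowhere dense.

A nonempty open set $\mathcal{O}\subset\mathcal{C}$ contains a compactly supported $A'$. It also contains $A'+A''$ whenever $A''$ is small in $L^2$ and supported outside some large ball, which we take to contain the support of $A'$. Choose a unit cube outside that ball, and $r\ge j$ such that $B_r$ contains the cube. Divide the cube into $N^n$ equal cubes, and let $A''$ be a translated and rescaled copy of $A_\delta$ in each. Take $\varepsilon$ from Proposition \ref{lower} with $K=1$, and $N$ with $8^{2-n}\varepsilon^2N^2>j\omega(r)$. Then a neighborhood of $A'+A''$ misses $\mathcal{C}_j$. By \eqref{cheap}, $A'+A''\in\mathcal{O}$ for small $\delta$. For the last assertion take $\omega(r)=e^r$.
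\end{proof}

\section{Existence of Landau gauges}\label{existence}

Both hypotheses of Corollary \ref{nolandau} are necessary.

\begin{theorem}\label{dichotomy}
For a compact connected Lie group $G$ and $n\ge1$, the following statements are equivalent:
\begin{enumerate}[(i)]
\item Every smooth compactly supported connection on $\R^n$ has a smooth square integrable Landau representative.
\item Either $n\le3$ or $G$ is abelian.
\end{enumerate}
\end{theorem}
\begin{proof}
Corollary \ref{nolandau} shows that (i) implies (ii). For the converse, suppose first that $G$ is abelian. The $L^2$ projection $a$ of $A$ onto divergence free forms is smooth, and $a-A$ is closed. So $a=A+d\xi=A^{\exp\xi}$ for some smooth $\xi$. If $n=1$, every connection is gauge equivalent to $0$.

Let $n=2$ or $3$, and minimize $\int_{\R^n}|du+Au|^2$ over $u\in W^{1,2}_{\mathrm{loc}}(\R^n,G)$. Constant maps give a finite value. Along a minimizing sequence, $u$ is bounded and $du$ is bounded in $L^2$. By Rellich's theorem and weak lower semicontinuity a minimizer exists. It is smooth by (R1) and (R2), and $A^u$ is the required representative.
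\end{proof}

We next show that the obstruction is not local: on a ball, with no boundary condition, every connection has a Landau representative. Proposition \ref{array} shows that it may have to be large, and we shall look for one which rotates rapidly in a maximal torus. This requires a Carleman estimate that is uniform in the frequency. Estimates of this kind are known for the Helmholtz equation (see \cite{HI}). We prove the version that we need, writing $\|\cdot\|$ for the $L^2$ norm.

\begin{proposition}\label{carleman}
Let $\tau\ge1$, $\kappa\in\R$ and $\psi=\tau|x|^2/2$. For all $\varphi\in C_c^\infty(B_2,\mathbb{C})$,
$$\|e^\psi\varphi\|+\|e^\psi\nabla\varphi\|\le C\tau^{-1/4}\|e^\psi(\Delta-2i\kappa\partial_1)\varphi\|,$$
where $C$ depends only on $n$.
\end{proposition}
\begin{proof}
Put $f=e^{\psi-i\kappa x_1}\varphi$. Then $e^{\psi-i\kappa x_1}(\Delta-2i\kappa\partial_1)\varphi=Pf$, where $P=P_1+P_2$ and
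$$P_1=\Delta+\tau^2|x|^2+\kappa^2,\qquad P_2=-\tau(2x\cdot\nabla+n).$$
The operator $P_1$ is symmetric, $P_2$ is skew, and $[P_1,P_2]=-4\tau\Delta+4\tau^3|x|^2$. Hence
$$\|Pf\|^2\ge\langle[P_1,P_2]f,f\rangle=4\tau\big(\|\nabla f\|^2+\tau^2\|xf\|^2\big).$$
With the Poincar\'e inequality, $\|f\|+\|\nabla f\|+\tau\|xf\|\le C\tau^{-1/2}\|Pf\|$. Taking the real part of $\langle Pf,f\rangle$, we also find
$$\kappa^2\|f\|^2\le\|\nabla f\|^2+\|Pf\|\,\|f\|\le C\tau^{-1/2}\|Pf\|^2 .$$
Finally, $|e^\psi\nabla\varphi|\le|\nabla f|+\tau|x||f|+|\kappa||f|$.
\end{proof}

\begin{theorem}\label{ball}
For every compact connected $G$ and every $n$, a smooth connection on $\R^n$ has a Landau representative on each ball.
\end{theorem}
\begin{proof}
We may assume that the ball is $B_1$. Write $\g=\ft\oplus\fm$ orthogonally, where $\ft$ is the Lie algebra of a maximal torus. Choose $H\in\ft$ regular, so that $\ad_H$ is invertible on $\fm$. For a large parameter $N$ and a connection $b$, set
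$$\mathcal{P}(b)=\dv b-N[H,b_1].$$
If $g_N=\exp(Nx_1H)$, then $\dv(b^{g_N})=\Ad_{g_N^{-1}}\mathcal{P}(b)$. So it suffices to solve $\mathcal{P}(b)=0$ in the gauge orbit of $A$ for one value of $N$. Below, $O(N^{-j})$ refers to a bound in every $C^p(\bar B_2)$ norm, and constants may depend on anything except $N$.

\smallskip
\emph{Step 1: approximate solutions.} By solving $\partial_1g=-A_1g$ we may assume $A_1=0$. Choose $\theta:\bar B_2\to\ft$ with $\Delta\theta=-\dv A^{\ft}$. We claim that for each $j\ge0$ there are connections $b$, depending on $N$ and gauge equivalent to $A$ on $\bar B_2$, such that
\begin{equation}\label{approx}
b=O(1),\quad b_1=\partial_1\theta+O(N^{-1}),\quad \dv b^{\ft}=0,\quad \mathcal{P}(b)=O(N^{-j}).
\end{equation}
For $j=0$ take $b=A^{\exp\theta}$.

Suppose that \eqref{approx} holds for $j$. Then $\mathcal{P}(b)$ takes values in $\fm$. Let $\xi:\bar B_2\to\fm$ solve the ordinary differential equation
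$$\partial_1\xi+[\partial_1\theta,\xi]=N^{-1}\ad_H^{-1}\mathcal{P}(b),\qquad \xi|_{x_1=0}=0 .$$
Then $\xi=O(N^{-j-1})$, and $b'=b^{\exp\xi}=b+d\xi+[b,\xi]+O(N^{-2j-2})$ satisfies
$$b'-b=O(N^{-j-1}),\qquad b'_1-b_1=N^{-1}\ad_H^{-1}\mathcal{P}(b)+O(N^{-j-2}).$$
Hence $\mathcal{P}(b')=O(N^{-j-1})$. Next let $\zeta:\bar B_2\to\ft$ solve $\Delta\zeta=-\dv(b')^{\ft}$ with zero boundary values. Then $\zeta=O(N^{-j-1})$. The connection $b''=(b')^{\exp\zeta}$ has $\dv(b'')^{\ft}=0$ and, because $\zeta$ commutes with $H$,
$$\mathcal{P}(b'')=\Ad_{\exp(-\zeta)}\Big(\mathcal{P}(b')-\sum_i[\partial_i\zeta,b'_i]\Big)+\Delta\zeta=O(N^{-j-1}).$$
So $b''$ satisfies \eqref{approx} for $j+1$. From now on we fix $j=2n+7$.

\smallskip
\emph{Step 2: the linearized equation.} The derivative of $\xi\mapsto\mathcal{P}(b^{\exp\xi})$ at $0$ is
$$\mathcal{M}\xi=\dv(d\xi+[b,\xi])-N[H,\partial_1\xi+[b_1,\xi]].$$
By the first two conditions in \eqref{approx},
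$$\Ad_{\exp\theta}\circ\mathcal{M}\circ\Ad_{\exp(-\theta)}=\Delta-N\ad_H\partial_1+\mathcal{R},$$
where $\mathcal{R}$ has order one and coefficients $O(1)$. The operator $\Delta-N\ad_H\partial_1$ is formally self-adjoint. In a unitary eigenbasis of $\ad_H$ on $\g\otimes\mathbb{C}$ it is diagonal, with entries $\Delta-2i\kappa\partial_1$, $\kappa\in\R$. Apply Proposition \ref{carleman} with $\tau$ large enough, independently of $N$, to absorb $\mathcal{R}^*$. This gives
$$\|\varphi\|\le C\|\mathcal{M}^*\varphi\|,\qquad\varphi\in C_c^\infty(B_2,\g).$$

By the Riesz representation theorem, there is a linear map $f\mapsto\xi$ on $L^2(B_2,\g)$ with $\mathcal{M}\xi=f$ and $\|\xi\|\le C\|f\|$. The operator $\mathcal{M}-\Delta$ has order one and coefficients $O(N)$, so each derivative gained by interior elliptic estimates costs at most a factor $CN$. Composing with a bounded extension operator $H^n(B_1)\to H^n(B_2)$, we obtain a right inverse of $\mathcal{M}$,
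$$\mathcal{S}:H^n(B_1)\to H^{n+2}(B_1),\qquad\|\mathcal{S}\|\le CN^{n+2}.$$

\smallskip
\emph{Step 3: the exact solution.} Write $\mathcal{P}(b^{\exp\xi})=\mathcal{P}(b)+\mathcal{M}\xi+\mathcal{N}(\xi)$. Since $H^n(B_1)$ is an algebra, on the unit ball of $H^{n+2}(B_1)$ we have
$$\|\mathcal{N}(\xi)-\mathcal{N}(\xi')\|_{H^n}\le CN\big(\|\xi\|_{H^{n+2}}+\|\xi'\|_{H^{n+2}}\big)\|\xi-\xi'\|_{H^{n+2}} .$$
Consider the map $f\mapsto-\mathcal{P}(b)-\mathcal{N}(\mathcal{S}f)$ on the ball $\|f\|_{H^n}\le N^{-2n-6}$. Its Lipschitz constant is at most $C/N$, and its value at $0$ has norm at most $CN^{-2n-7}$. For large $N$ it is a contraction of this ball. If $f$ is the fixed point, then $\mathcal{P}(b^{\exp(\mathcal{S}f)})=0$. The resulting gauge transformation lies in $H^{n+2}(B_1)\subset C^2(\bar B_1)$ and solves \eqref{geq}, so it is smooth in $B_1$ by Schauder's estimates.
\end{proof}

\section{Reconstruction over the sphere}\label{rec}

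The connection $A$ can also be moved from the leaf into the Lagrangian. Let $G$ act on the left on $P=X\times G$, so that a section $\rho$ reduces to $\nu=\rho^{-1}d\rho$. For $u=\rho^{-1}$ we have $D_Au=(A-\nu)u$, and hence
\begin{equation}\label{shift}
|D_Au|=|\nu-A| .
\end{equation}
Our results then become statements on the reconstruction condition $F_\nu=0$. In this form the condition at infinity can be removed, at the price of a term of higher degree.

\begin{theorem}\label{sphere}
Let $G$ be non-abelian and $n\ge4$. There are a Riemannian metric, a smooth function $\psi\ge0$ and a smooth $\g$-valued $1$-form $A$ on $\sS^n$ such that the $G$-invariant Lagrangian on $J^1(\sS^n\times G)$ with reduced Lagrangian
$$l(\nu)=\frac12|\nu-A|^2+\frac{\psi}{2n}|\nu-A|^{2n}$$
has no smooth global critical section. Thus the Euler--Poincar\'e equations of $l$ have global solutions, such as $\nu=A$, but none of them satisfies the reconstruction condition.
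\end{theorem}
\begin{proof}
Identify $\sS^n$ with $\R^n\cup\{\infty\}$, and write $r=|x|$. Take the metric $\phi(r)^2|dx|^2$, where $\phi>0$ is smooth, $\phi=1$ for $r\le R+1$, and $\phi=r^{-2}$ for large $r$. Let $\chi(r)$ be smooth and nondecreasing, with $\chi=0$ for $r\le R$ and $\chi=1$ for $r\ge R+1$. Put $\psi=\chi r^{2n}\phi^n$, which equals $1$ near $\infty$.

Let $A$ be supported in $B_R$, let $\rho$ be a smooth critical section, and put $u=\rho^{-1}$. By \eqref{shift}, the action written with Euclidean norms is
$$\int_{\R^n}\Big(\frac\alpha2|w|^2+\frac\beta{2n}|w|^{2n}\Big)dx,\qquad\alpha=\phi^{n-2},\quad\beta=\chi r^{2n}.$$
As $u$ is smooth at $\infty$, we have $|w|=O(r^{-2})$, and the tensor $T$ of Proposition \ref{drift} is $O(r^{-2n})$. So the divergence of $\sum_jT_{ij}x_j$ has integral zero. By \eqref{driftlaw}, this means
$$\int_{\R^n}\Big(\frac{r\alpha'+(n-2)\alpha}{2}|w|^2+\frac{r\beta'-n\beta}{2n}|w|^{2n}\Big)=-\int_{B_R}\langle w,(i_xF)u\rangle .$$
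Note that $r\beta'-n\beta\ge n\beta$. For $r\le R+1$, the integrand on the left is at least $\frac{n-2}2|w|^2$. For $r\ge R+1$, with $s=r^2|w|$, it is at least
$$r^{-2n}\big(\tfrac12s^{2n}-Cs^2\big)\ge-C'r^{-2n},$$
and this bound is integrable. It follows that
$$\|w\|^2_{L^2(B_R)}\le C+C\|w\|_{L^2(B_R)}\|i_xF\|_{L^2},$$
with $C$ independent of $A$ and $\rho$. Hence there is a constant $M$ such that $\|i_xF\|_{L^2}\le1$ implies $\int_{B_R}|w|^2\le M$.

Now let $A$ be the connection of Proposition \ref{array} for this $M$ and $Q=G$. On $B_R$ we have $\alpha=1$ and $\beta=0$, so $u$ is a critical section for $A$ there. This contradicts Proposition \ref{array}(ii).

Finally, $\sS^n$ is simply connected, so a flat $\nu$ has the form $\rho^{-1}d\rho$. If it solved the Euler--Poincar\'e equations, then $\rho$ would be critical by the reduction theorem \cite{CRS}.
\end{proof}

The Lagrangian of Theorem \ref{sphere} is polynomial in $\nu$. Its Hessian is bounded below by the identity, and the ratio of any two of its eigenvalues is at most $2n-1$. In Mechanics, by contrast, a time periodic Lagrangian on a compact group satisfying Tonelli's hypotheses always has a periodic solution.

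\begin{remark}
\em Two questions remain open. First, we do not know whether a smooth connection on the trivial bundle over a \emph{closed} manifold can lack a smooth Landau representative, that is, whether Theorem \ref{sphere} holds with $\psi=0$. On a flat torus of dimension $n\geq4$, Proposition \ref{lower} only shows that there is no bound: some connections of arbitrarily small $L^2$ norm have no Landau representative of norm below a prescribed constant. Second, the compactly supported connection in Corollary \ref{nolandau} depends on $\Lambda$. Corollary \ref{generic} removes this dependence only by giving up compact support. \em
\end{remark}

\section{The instanton--anti-instanton pair}\label{pair}

Needles are convenient for the general proof, but in dimension four the obstruction already appears for familiar fields. In this section $n=4$ and $Q=G$. We write
$$f_\delta(x)=\frac{\delta^2}{(\delta^2+|x|^2)^2},$$
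which is, up to a constant, the norm of the curvature of an instanton of size $\delta$. Fix points $p_1,\dots,p_J\in\R^4$ at mutual distances at least $4$, and a number $K>0$. Constants may now depend on these data, but not on $\delta$.

\subsection{A neutrality condition.} A smooth decaying field in Landau gauge cannot carry a small isolated lump of topological charge.

\begin{proposition}\label{neutral}
Let $a$ be a smooth connection on $\R^4$ with $\dv a=0$, $\Theta_\infty(a)=0$ and
\begin{equation}\label{dilute}
|F(x)|\le K\sum_jf_\delta(x-p_j).
\end{equation}
If $\delta$ is small enough, then $\big|\int_{B_2(p_j)}\langle F\wedge F\rangle\big|\le C\delta^{3/2}$ for each $j$.
\end{proposition}
\begin{proof}
By \eqref{dilute}, $i_xF\in L^2$, so $a\in L^2$ by Corollary \ref{upper}. Hence $\Theta(p,s)$ tends to $0$ both as $s\to0$ and as $s\to\infty$, and
$$M=\max_j\ \sup_{s>0}\ \Theta(p_j,s)^{1/2}$$
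is finite. Integrating \eqref{mono} from $s$ to $\infty$ gives
\begin{equation}\label{potential}
\Theta(p,s)\le C\int_{\R^4}\frac{|x-p|\,|a|\,|F|}{\max\{s,|x-p|\}^2}\,dx .
\end{equation}

Consider the shells $r/2<|x-p_j|\le r$, with $r=2^i\delta$ and $i\in\mathbb{Z}$. On such a shell $\int|a|\le CMr^3$ and $f_\delta(x-p_j)\le C\delta^{-2}(1+4^i)^{-2}$. Summing over $i$,
\begin{equation}\label{shells}
\int\frac{|a|\,f_\delta(x-p_j)}{|x-p_j|}\le CM,\qquad\int|a|\,f_\delta(x-p_j)\le CM\delta .
\end{equation}
As $f_\delta$ is radially decreasing, for any two points $p$ and $p'$,
$$\frac{f_\delta(x-p')}{|x-p|}\le\frac{f_\delta(x-p')}{|x-p'|}+\frac{f_\delta(x-p)}{|x-p|}.$$
The integrand in \eqref{potential} is at most $|a||F|/|x-p|$. So the first bound in \eqref{shells} yields $M^2\le CM$, that is, $M\le C$.

Next multiply \eqref{potential} by $s^2$ and let $s\to\infty$, with $p=p_1$. Using the second bound in \eqref{shells} and $\|\,|x|f_\delta\|_{L^2}=C\delta$, we get
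$$\|a\|_{L^2}^2\le C\sum_j\int(1+|x-p_j|)\,|a|\,f_\delta(x-p_j)\le C\delta+C\delta\|a\|_{L^2}.$$
Thus $\|a\|^2_{L^2}\le C\delta$. On a unit ball centered on $\partial B_2(p_j)$ we have $|F|\le C\delta^2$. Proposition \ref{eps} therefore gives $|a|\le C\delta^{1/2}$ on $\partial B_2(p_j)$. The result follows from the Chern--Simons formula
$$\int_{B_2(p_j)}\langle F\wedge F\rangle=\int_{\partial B_2(p_j)}\Big(\langle a\wedge F\rangle-\frac16\langle a\wedge[a\wedge a]\rangle\Big).$$
\end{proof}

\subsection{A particular connection.} Let $G=SU(2)$ be the group of unit quaternions, identify $\R^4$ with the quaternions, and take $J=2$. Choose a smooth map $g:\R^4\setminus\{p_1,p_2\}\to G$, equal to $1$ near infinity, with
$$g=\frac{x-p_1}{|x-p_1|}\ \text{ on }B_1(p_1)\setminus\{p_1\},\qquad g=\frac{\overline{x-p_2}}{|x-p_2|}\ \text{ on }B_1(p_2)\setminus\{p_2\}.$$
It exists by Hopf's extension theorem, because the two degrees are $1$ and $-1$. Let $\chi$ be a cutoff function supported in $[0,1)$ and equal to $1$ on $[0,\frac12]$. Define
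$$A^{\mathrm{pair}}_\delta=\phi_\delta(|x-p_1|)\,\phi_\delta(|x-p_2|)\,g^{-1}dg,\qquad\phi_\delta(r)=1-\frac{\chi(r)\,\delta^2}{\delta^2+r^2}.$$
On $B_{1/2}(p_1)$ and $B_{1/2}(p_2)$ this is exactly the instanton and the anti-instanton of size $\delta$ of \cite{BPST}. Hence it is smooth on $\R^4$, and it has compact support. Let $S_0>0$ denote the value of $\int|F|^2$ for one instanton.

\begin{theorem}\label{instantons}
For all sufficiently small $\delta$, the connection $A^{\mathrm{pair}}_\delta$ has no Landau representative with $\Theta_\infty=0$. In particular it has none in $L^p$, $2\le p\le4$, and none which is $o(1/|x|)$. Its total topological charge is zero, and its Yang--Mills action tends to $2S_0$ as $\delta\to0$.
\end{theorem}
\begin{proof}
The curvature vanishes outside the two unit balls. Inside them, with $\vartheta=g^{-1}dg$, it equals
$$d\phi_\delta\wedge\vartheta+\tfrac12(\phi_\delta^2-\phi_\delta)[\vartheta\wedge\vartheta].$$
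So \eqref{dilute} holds with $K$ independent of $\delta$. Since $\int_{|x|>1/2}f_\delta^2=O(\delta^4)$, the action is $2S_0+O(\delta^4)$, and
$$\int_{B_2(p_j)}\langle F\wedge F\rangle=\pm S_0+O(\delta^4).$$
This integral and condition \eqref{dilute} are gauge invariant. A Landau representative with $\Theta_\infty=0$ would therefore contradict Proposition \ref{neutral}. The total charge vanishes by the Chern--Simons formula, because the connection has compact support.
\end{proof}

The same argument applies to any dilute gas of finitely many instantons and anti-instantons, and to every perturbation of it which keeps the bound \eqref{dilute} and leaves one local charge bounded away from zero.

\begin{thebibliography}{99}

\bibitem{BPST} A.A. Belavin, A.M. Polyakov, A.S. Schwartz, Yu.S. Tyupkin, Pseudoparticle solutions of the Yang--Mills equations, \emph{Phys. Lett. B} 59 (1975), 85--87.

\bibitem{BC} M.\'A. Berbel, M. Castrill\'on L\'opez, Lagrangian reduction by stages in field theory, \emph{Ann. Henri Poincar\'e} 25 (2024), 1511--1543.

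\bibitem{CR} M. Castrill\'on L\'opez, T.S. Ratiu, Reduction in principal bundles: covariant Lagrange--Poincar\'e equations, \emph{Comm. Math. Phys.} 236 (2003), 223--250.

\bibitem{CRS} M. Castrill\'on L\'opez, T.S. Ratiu, S. Shkoller, Reduction in principal fiber bundles: covariant Euler--Poincar\'e equations, \emph{Proc. Amer. Math. Soc.} 128 (2000), 2155--2164.

\bibitem{CMR} H. Cendra, J.E. Marsden, T.S. Ratiu, Lagrangian reduction by stages, \emph{Mem. Amer. Math. Soc.} 152 (2001), no. 722.

\bibitem{CD} Y. Chen, W.-Y. Ding, Blow-up and global existence for heat flows of harmonic maps, \emph{Invent. Math.} 99 (1990), 567--578.

\bibitem{CM} A. Chodos, V. Moncrief, Geometrical gauge conditions in Yang--Mills theory: some nonexistence results, \emph{J. Math. Phys.} 21 (1980), 364--371.

\bibitem{DZ} G. Dell'Antonio, D. Zwanziger, Every gauge orbit passes inside the Gribov horizon, \emph{Comm. Math. Phys.} 138 (1991), 291--299.

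\bibitem{EGHR} D.C.P. Ellis, F. Gay-Balmaz, D.D. Holm, T.S. Ratiu, Lagrange--Poincar\'e field equations, \emph{J. Geom. Phys.} 61 (2011), 2120--2146.

\bibitem{GRSB} W.-D. Garber, S.N.M. Ruijsenaars, E. Seiler, D. Burns, On finite action solutions of the nonlinear $\sigma$-model, \emph{Ann. Physics} 119 (1979), 305--325.

\bibitem{Gr} V.N. Gribov, Quantization of non-Abelian gauge theories, \emph{Nuclear Phys. B} 139 (1978), 1--19.

\bibitem{HL} R. Hardt, F.-H. Lin, A remark on $H^1$ mappings, \emph{Manuscripta Math.} 56 (1986), 1--10.

\bibitem{HI} T. Hrycak, V. Isakov, Increased stability in the continuation of solutions to the Helmholtz equation, \emph{Inverse Problems} 20 (2004), 697--712.

\bibitem{JMR} R. Jackiw, I. Muzinich, C. Rebbi, Coulomb-gauge description of large Yang--Mills fields, \emph{Phys. Rev. D} 17 (1978), 1576--1582.

\bibitem{Kr} J. Krantz, Partial regularity of stable stationary harmonic maps into compact Lie groups, arXiv:2609.35731.

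\bibitem{MS} J.D. Moore, R. Schlafly, On equivariant isometric embeddings, \emph{Math. Z.} 173 (1980), 119--133.

\bibitem{PR} M. Petrache, T. Rivi\`ere, Global gauges and global extensions in optimal spaces, \emph{Anal. PDE} 7 (2014), 1851--1899.

\bibitem{Sc} R. Schoen, Analytic aspects of the harmonic map problem, in \emph{Seminar on Nonlinear Partial Differential Equations}, MSRI Publ. 2, Springer, 1984, 321--358.

\bibitem{SU} R. Schoen, K. Uhlenbeck, A regularity theory for harmonic maps, \emph{J. Differential Geom.} 17 (1982), 307--335.

\bibitem{SF} M.A. Semenov-Tyan-Shanskii, V.A. Franke, A variational principle for the Lorentz condition and restriction of the domain of path integration in non-abelian gauge theory, \emph{J. Soviet Math.} 34 (1986), 1999--2004.

\bibitem{Si} I.M. Singer, Some remarks on the Gribov ambiguity, \emph{Comm. Math. Phys.} 60 (1978), 7--12.

\bibitem{Uh} K. Uhlenbeck, Connections with $L^p$ bounds on curvature, \emph{Comm. Math. Phys.} 83 (1982), 31--42.

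\bibitem{Wa} Y. Wang, Sharp estimate of global Coulomb gauge, arXiv:1808.01685.

\end{thebibliography}

\end{document}
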